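\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{Quantizable coisotropic bundles and a Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $j:Y\to M$ be a smooth coisotropic subvariety of codimension $q$ in a
symplectic variety of dimension $2(p+q)$, and let $E$ be a vector bundle on $Y$
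that deforms to a module over a quantization $\cO_h$ of $M$. A theorem of
Baranovsky asserts that $\widehat A(T_M)\exp(-c(\cO_h))\ch(j_*E)$ is
concentrated in degrees $2q,\ldots,2(p+q)$ and lifts to cohomology groups attached
to the null foliation. We prove the vanishing by a Chern--Weil transgression and
one formal Gaussian integral, using no index theorem, cyclic homology or Lie algebra
cohomology. The lifting assertion is false in its stated generality. We give
counterexamples and prove it in exactly the cases where it is true.
The arguments also apply to complex manifolds.
\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a smooth symplectic variety of dimension $2n=2(p+q)$ over a field $k$ of
characteristic zero, or a holomorphic symplectic manifold, with Poisson bivector $P$. Fix a
deformation quantization $\cO_h$. This is a sheaf of flat, complete and separated
$k[[h]]$-algebras which reduces to $\cO_M$ modulo $h$, with $\frac1h[\cdot,\cdot]$ reducing to the
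Poisson bracket. In the holomorphic case the product is, as usual, locally given by
bidifferential operators \cite{KS}. The quantization has a Deligne--Fedosov class
$$
c(\cO_h)=\tfrac1h[\omega]+\omega_0+h\omega_1+h^2\omega_2+\ldots\in\tfrac1h H^2_{DR}(M)[[h]],
$$
whose definition is recalled in Section 4.2.

\bigskip\noindent
Let $E_h$ be a coherent $\cO_h$-module, also flat, complete and separated over $k[[h]]$.
Assume that $E_h/hE_h\simeq j_*E$, where $j:Y\to M$ is a smooth coisotropic
subvariety of codimension $q$ and $E$ is a vector bundle of rank $e>0$ on $Y$.
The existence of $E_h$ restricts the Chern classes of $E$. For Lagrangian $Y$ the
restrictions were found in \cite{BGKP} and \cite{BC}. For general $Y$, Baranovsky
\cite{B} expressed them through the class with supports
$$
\tau(E_h)=\widehat A(T_M)\exp(-c(\cO_h))\ch(j_*E)\in H^\bullet_{DR,Y}(M)((h)).
$$
Let $\cF\subset T_Y$ be the null foliation, $\Omega_\cF\subset\Omega^1_Y$ its annihilator, and
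$F^r\Omega^\bullet_Y$ the $r$-th power of the ideal generated by $\Omega_\cF$ (the whole
complex if $r\le0$). Theorem 1.1 of \cite{B} states that $\tau(E_h)$ vanishes outside the degrees
$2q,\ldots,2(p+q)$, and that it belongs to the image of
\begin{equation}\label{lift}
\bigoplus_{r=0}^pH^{2r}(Y,F^r\Omega^\bullet_Y)((h))\to
\bigoplus_{r=0}^pH^{2r}_{DR}(Y)((h))\simeq\bigoplus_{r=0}^pH^{2r+2q}_{DR,Y}(M)((h)).
\end{equation}

\bigskip\noindent
We give an elementary proof of the first assertion in full generality.
\emph{The second assertion is false as stated}, and we prove a sharp corrected version.
Write $F^sH^{2r}$ for the image of $H^{2r}(Y,F^s\Omega^\bullet_Y)$ in $H^{2r}_{DR}(Y)$.
Let $\tau_{r,m}\in H^{2r}_{DR}(Y)$ correspond to the coefficient of $h^m$ in the
component of $\tau(E_h)$ of degree $2r+2q$.

\begin{theorem}\label{main}
In the above situation:
\begin{enumerate}
\item[(1)] The class $\tau(E_h)$ vanishes outside the degrees $2q,\ldots,2(p+q)$.
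\item[(2)] For all $r,m$ one has $\tau_{r,m}\in F^{r-m}H^{2r}$. In particular, the terms of
$\tau(E_h)$ with $m\le0$ always belong to the image of \eqref{lift}.
\item[(3)] The whole class $\tau(E_h)$ belongs to the image of \eqref{lift} if and only if
$\omega_i|_Y\in F^1H^2$ for all $i\ge1$.
\end{enumerate}
The condition in (3) fails for some quantizations of an abelian surface $M$, with $Y=M$
and $E_h=\cO_h$.
\end{theorem}

The proof runs as follows. The jets of $E_h$ give a connection $b$ with scalar curvature and
with values in matrices over a Weyl algebra on $2p$ generators $z_i$. We adjoin odd variables
$\psi_i$ with differentials $\xi_i$, form the Chern character of $b-\sum\psi_iz_i$, and
integrate out $z$, $\xi$ and $\psi$. The result is a closed form. Apart from the exponential of the
scalar curvature it has degree at most $2p$, because there are only $2p$ variables $\psi_i$.
Deforming $b$ to an ordinary connection shows that its class is a multiple of $\widehat A\cdot\ch$.
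This gives (1). Parts (2) and (3) are read off from one homogeneous component of the curvature of $b$.

\bigskip\noindent
\textbf{Remarks.} (i) The proof of vanishing in \cite{B} uses Harish-Chandra torsors, formality for
cyclic chains, homological perturbation theory, and the algebraic index theorem
\cite{Fe}, \cite{NT1}, \cite{BNT} in the form of \cite{GLX}. Baranovsky and Ginzburg \cite{BG} have announced
an extension to arbitrary supports. According to the account in \cite{MSY}, it is also deduced from the
algebraic index theorem. We treat only smooth supports. Besides standard facts on jets and Chern--Weil
forms, our proof of (1)--(3) quotes only Riemann--Roch for an embedding and Jouanolou's trick.

(ii) The reduction in Section 2.2, the local model of Section 4.1 and the passage to its
endomorphism algebra are ideas of \cite{B}; we supply direct proofs. The connections are those of
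Fedosov \cite{Fe}, and the lifting argument is Bott's \cite{Bo}. The variables $\psi,\xi$ are modelled on the
Mathai--Quillen construction \cite{MQ}. A trace on a bimodule of formal Gaussians was used by Perrot
\cite{Pe} for pseudodifferential symbols, and this is the closest precedent we know for Section 3.1.
Lemma \ref{gauss} is a version of Mehler's formula, with a Clifford counterpart in \cite{AM}.
Proposition \ref{vanishing} is a known consequence of the algebraic index theorem, and our contribution is its proof.
That proof can be regarded as an operator version of the configuration space integrals in
\cite{FFS}, \cite{GLL}, \cite{GLX}.

(iii) We refer to the arXiv version of \cite{B}. Its Proposition 3.3 lifts the Chern--Weil classes of a
reductive structure group. At the end of the proof it is also applied to the classes $\omega_i|_Y$,
$i\ge1$, which come from a central extension and are not covered by it. The components of $c(\cO_h)$ in
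$H^2(M,\cO_M)$ that underlie our counterexamples already appear in the work of Nest and Tsygan \cite{NT2}.

\bigskip\noindent
Section 2 fixes a model for de Rham cohomology and moves the problem to $Y$. Section 3 proves
the vanishing for an arbitrary connection with scalar curvature. Section 4 constructs such a connection
from $E_h$, deduces the theorem and gives the counterexamples.

\section{Preliminaries and notation.}

\subsection{A global model for the filtered de Rham complex.}

Let $N$ be the normal bundle of $Y$. The bivector $P$ identifies $N^\vee$ with
$\cF=\ker(\omega|_Y)$. Since $\omega$ is closed, $\cF$ is involutive, so each $F^r\Omega_Y^\bullet$ is a
subcomplex. Put $V=\Omega_\cF=(T_Y/\cF)^\vee$. This bundle has rank $2p$, and it equals $L^\perp/L$ for the
isotropic subbundle $L=N^\vee\subset T^*_M|_Y$.

We compute on a space $\rho:Z\to Y$ on which vector bundles have no higher cohomology.
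In the holomorphic case, $Z$ is $Y$ with its complex valued $C^\infty$ functions.
In the algebraic case we use the Jouanolou--Thomason theorem \cite[Proposition 4.4]{We}:
over a smooth variety there is a torsor under a vector bundle whose total space $Z$ is affine.
We omit $\rho^*$ from the notation.

Let $\Omega$ be the algebra of global differential forms on $Z$, and $F^r\Omega$ the sections of the
ideal generated by $F^r\Omega^\bullet_Y$. Then
$$
H^\bullet(F^r\Omega)=H^\bullet(Y,F^r\Omega^\bullet_Y),
$$
compatibly with inclusions and products. In the holomorphic case this is the Dolbeault lemma.
In the algebraic case, $Z$ and $\rho$ are affine, and locally on $Y$ the complex
$\rho_*F^r\Omega^\bullet_Z$ is the tensor product of $F^r\Omega^\bullet_Y$ with the de Rham complex of an
affine space.

For a bundle with a connection of curvature $X$, the classes $\ch$ and $\widehat A$ are represented by
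$$
\tr\exp(-X)\qquad\text{and}\qquad\widehat A(X)={\det}^{1/2}\frac{X/2}{\sinh(X/2)}.
$$

\subsection{Reduction to a class on $Y$.}

We identify $H^{\bullet+2q}_{DR,Y}(M)$ with $H^\bullet_{DR}(Y)$. The Riemann--Roch theorem for $j$ says that the
Chern character with supports $\ch(j_*E)$ then becomes $\ch(E)\,\mathrm{Td}(N)^{-1}$; see
\cite[15.2, 18.1]{Fu} and \cite{AH}. The bundle $T_M|_Y$ has a filtration with quotients
$N^\vee,V^\vee,N$. The class $\widehat A$ is unchanged by duality, and
$\widehat A(N)^2=\mathrm{Td}(N)e^{-c_1(N)/2}$. Hence $\tau(E_h)$ corresponds to
\begin{equation}\label{tauY}
\tau_Y=\sum_{r,m}\tau_{r,m}h^m=\widehat A(V)\ch(E)\exp\big(-c(\cO_h)|_Y-\tfrac12c_1(N)\big).
\end{equation}
Part (1) of the theorem says that $\tau_Y$ vanishes in degrees greater than $2p$.

\section{Chern--Weil theory for the Weyl algebra.}

\subsection{A formal Gaussian integral.}

Let $\Lambda=\bigoplus_{l\ge0}\Lambda^l$ be a graded commutative $k$-algebra which is zero in large
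degrees. Let $\pi$ be an invertible skew-symmetric $2p\times2p$ matrix over $k$, and let $z,\xi$ be two
columns of $2p$ even variables. Consider
$$
\mathcal A=\Mat_e(\Lambda)[[z]][\xi]((h))\ \subset\ \Mat_e(\Lambda)[[z,\xi]]((h)).
$$
Besides the ordinary product, both spaces carry the Moyal product
$$
f*g=\exp\Big(\frac h2\sum\pi_{ij}\partial_{z_i}\partial_{z'_j}\Big)f(z)g(z')\Big|_{z'=z}.
$$
Brackets denote graded commutators for $*$, so that $[z_i,z_j]=h\pi_{ij}$, and $\exp_*$ is the
exponential for $*$. Put $\zeta=\sum\xi_iz_i$. Then $\exp_*\zeta=e^\zeta$, since $\pi$ is skew-symmetric.

Let $\mathcal G=\mathcal Ae^\zeta$, with the ordinary product. Define
$\int:\mathcal G\to\Mat_e(\Lambda)((h))$ by
$$
\int fe^\zeta=\exp\Big(-\sum\partial_{\xi_i}\partial_{z_i}\Big)f\,\Big|_{z=\xi=0},
\qquad\text{that is,}\quad
\int\xi^\alpha z^{\alpha'}e^\zeta=(-1)^{|\alpha|}\alpha!\,\delta_{\alpha\alpha'}.
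$$
The sum is finite in each order in $h$, because there $f$ is polynomial in $\xi$. The functional
is invariant under linear changes of $z$ accompanied by the contragredient changes of $\xi$.

\begin{lemma}\label{trace}
(i) The functional $\int$ vanishes on $\partial_{z_i}\mathcal G$ and $\partial_{\xi_i}\mathcal G$.
It is invariant under translations $\xi_i\mapsto\xi_i+\lambda_i$ with $\lambda_i\in\Lambda^2$.

(ii) The space $\mathcal G$ is a bimodule over $(\mathcal A,*)$, and $\tr\int[f,g]=0$ for
$f\in\mathcal A$, $g\in\mathcal G$.

(iii) If $f\in\mathcal A$ has coefficients in $\Mat_e(\Lambda^2)$, then $\exp_*(\zeta+f)\in\mathcal G$.
\end{lemma}
\textit{Proof.} (i) The formula on monomials gives
$\int(\partial_{z_i}f+\xi_if)e^\zeta=0$ and $\int(\partial_{\xi_i}f+z_if)e^\zeta=0$.
The $\lambda_i$ are nilpotent, so by Taylor's formula a translation adds a finite sum of $\xi$-derivatives.

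(ii) The first claim holds because $\mathcal G$ is stable under derivatives, $h$-adic sums and ordinary
multiplication by $\mathcal A$. The difference $f*g-fg$ is an $h$-adic sum of terms
$$
\sum_{i,j}\pi_{ij}\,\partial_{z_i}f'\,\partial_{z_j}g'
=\sum_{i,j}\partial_{z_i}\big(\pi_{ij}f'\,\partial_{z_j}g'\big),\qquad f'\in\mathcal A,\ g'\in\mathcal G.
$$
Thus $\int f*g=\int fg$, and likewise $\int g*f=\int gf$. Now take the matrix trace.

(iii) We have $[\zeta,z]=-h\pi\xi$, so $f_t:=e^{t\ad\zeta}f=f(z-th\pi\xi)$ is polynomial in $t$ and $\xi$
in each order in $h$. In Duhamel's expansion
$$
\exp_*(\zeta+f)=\sum_{l\ge0}\Big(\int_{0\le t_1\le\ldots\le t_l\le1}f_{t_1}*\cdots*f_{t_l}\,dt\Big)*e^\zeta
$$
each integral over a simplex therefore lies in $\mathcal A$. The sum is finite for degree reasons. $\square$

\begin{lemma}\label{gauss}
Let $e=1$ and $R=\frac1{2h}\sum S_{ij}z_iz_j$, where $S$ is a symmetric matrix with entries in $\Lambda^2$.
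Put $X=-\pi S$, so that $[R,z]=Xz$. Then
$$
\int\exp_*(\zeta+R)=\widehat A(X).
$$
\end{lemma}
\textit{Proof.} Put $\Theta=\zeta+R$, $\langle f\rangle=\int f*\exp_*\Theta$ and $J=\langle1\rangle$.
Lemma \ref{trace}(ii) gives $\langle[\Theta,f]\rangle=0$ for $f\in\mathcal A$.
We use the usual formula for an even derivation $\partial$ applied to an exponential:
\begin{equation}\label{dexp}
\partial\exp_*\Theta=\Big(\sum_{l\ge0}\frac{(\ad\Theta)^l}{(l+1)!}\,\partial\Theta\Big)*\exp_*\Theta.
\end{equation}
Since $[\Theta,z]=Xz-h\pi\xi$, it gives $\partial_{\xi_i}\exp_*\Theta=w_i*\exp_*\Theta$, where
$$
w=Uz-hU_1\pi\xi,\qquad U=\frac{e^X-1}{X},\qquad U_1=\frac{U-1}{X}.
$$
Here $U$ and $U_1$ are power series in the nilpotent matrix $X$, and $w_i-z_i\in[\Theta,\mathcal A]$.

Put $G_{ij}=\langle z_j*z_i\rangle$. Apply Lemma \ref{trace}(i) to the $\xi_i$-derivatives of
$\xi_j\exp_*\Theta$ and of $z_j*\exp_*\Theta$. We obtain in turn
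$$
\langle\xi_jz_i\rangle=\langle\xi_jw_i\rangle=-\delta_{ij}J,
\qquad
0=\langle z_j*w_i\rangle=(UG+hJ\,U_1\pi)_{ij}.
$$
Therefore
$$
\langle R\rangle=\frac1{2h}\tr(GS)=\frac J2\tr(U^{-1}U_1X)=\frac J2\tr\Big(1-\frac X{e^X-1}\Big).
$$
Let $\varepsilon$ be the derivation multiplying $\Lambda^l$ by $l/2$. Then $\varepsilon\Theta=R$, so
\eqref{dexp} gives $\varepsilon J=\langle R\rangle$. As $\tr X=0$, this reads
$$
\varepsilon J=\frac J2\tr\Big(1-\frac X2\coth\frac X2\Big).
$$
The same equation is satisfied by $\widehat A(X)$. It determines a solution recursively from its
component of degree zero, which is $1$ in both cases. $\square$

\subsection{Vanishing for connections with scalar curvature.}

In this subsection $E$ is any vector bundle on $Z$, and $V$ is any symplectic vector bundle of rank $2p$.
We use local frames $z_1,\ldots,z_{2p}$ of $V$ in which its form has a fixed constant matrix $\pi$.
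The Moyal product makes $W(V)=\widehat{\mathrm{Sym}}(V)((h))$ a bundle of algebras.

Choose a connection on $E$ and a symplectic connection on $V$. Locally they are $d+\theta$ and
$d+[\Gamma,\cdot]$, where $\Gamma$ takes values in $\frac1h\mathrm{Sym}^2V\simeq\mathfrak{sp}(V)$.
Denote their curvatures by $R_\theta$ and $R_\Gamma$. For a global $1$-form $\beta$ with values in
$\End(E)\otimes W(V)$, put $b=\theta+\Gamma+\beta$. Its curvature
\begin{equation}\label{curv}
R_b=db+b*b=R_\theta+R_\Gamma+\big(d\beta+[\theta+\Gamma,\beta]\big)+\beta*\beta
\end{equation}
is a global $2$-form with values in the same bundle.

\begin{proposition}\label{vanishing}
Suppose that $R_b=-\kappa$ for a closed scalar form $\kappa\in\Omega^2((h))$. Then
$\widehat A(V)\ch(E)\exp(-[\kappa])$ vanishes in degrees greater than $2p$.
\end{proposition}
\textit{Proof.} The first two steps apply to any $\beta$.

\medskip\noindent
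\textit{Step 1. A closed form.} Work in local frames. Let $\Lambda$ be the algebra of forms with
variables $\psi_1,\ldots,\psi_{2p}$ of degree one adjoined. For $g\in\mathcal G$, let $T(g)$ be the
coefficient of $\psi_1\cdots\psi_{2p}$, written on the right, in $\tr\int g$. The odd derivation
$D=d+\sum\xi_i\,\partial/\partial\psi_i$ has square zero and preserves $\mathcal A$ and $\mathcal G$.
Its second summand lowers the degree in $\psi$, so $TD=dT$.

Put $\chi=\sum\psi_iz_i$. Then $D\chi=\zeta$ and $\chi*\chi=\frac h2\sum\pi_{ij}\psi_i\psi_j$. Set
$$
B=b-\chi,\qquad\Theta=-(DB+B*B)=\zeta-R_b+[b,\chi]-\chi*\chi.
$$
By Lemma \ref{trace}(iii) we can define
$$
\Phi(\beta)=T(\exp_*\Theta).
$$
The Bianchi identity gives $D\exp_*\Theta=-[B,\exp_*\Theta]$. Hence $\Phi(\beta)$ is closed, by
Lemma \ref{trace}(ii).

\medskip\noindent
\textit{Step 2. Its cohomology class.} We have $[\theta+\Gamma,\chi]=\sum\lambda_iz_i$ with
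$\lambda_i\in\Lambda^2$. The translation $\xi\mapsto\xi-\lambda$ removes this term from $\Theta$, so
\begin{equation}\label{Phi}
\Phi(\beta)=T\exp_*\big(\zeta-R_b+[\beta,\chi]-\chi*\chi\big).
\end{equation}
Under a change of frames, let $\xi$ and $\psi$ transform contragrediently to $z$. Then $\zeta$, $\chi$ and
$T$ are unchanged, as symplectic matrices have determinant one, while $R_b$ and $\beta$ are tensors.
Thus $\Phi(\beta)$ is a global closed form on $Z$.

Apply the same construction to $t\beta$, with $\Omega[t,dt]$ in place of $\Omega$. Integrating over
$0\le t\le1$ shows that $\Phi(\beta)-\Phi(0)$ is exact. For $\beta=0$ the exponent in \eqref{Phi} is the sum
of the three commuting elements $-\chi*\chi$, $-R_\theta$ and $\zeta-R_\Gamma$. Lemma \ref{gauss} therefore gives
\begin{equation}\label{class}
[\Phi(\beta)]=[\Phi(0)]=(-h)^p\,\mathrm{Pf}(\pi)\,\ch(E)\,\widehat A(V),\qquad \mathrm{Pf}(\pi)\in k^\times.
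\end{equation}

\medskip\noindent
\textit{Step 3. Counting degrees.} If $R_b=-\kappa$, then \eqref{Phi} becomes
$$
e^{-\kappa}\,\Phi(\beta)=T\exp_*\big(\zeta+[\beta,\chi]-\chi*\chi\big).
$$
Forms of positive degree enter the right hand side only through $[\beta,\chi]$. This is a $1$-form which is
linear in $\psi$, so it occurs at most $2p$ times in a nonzero product. Hence the right hand side has no
components of degree greater than $2p$. Now use \eqref{class}. $\square$

\section{Proof of the main result.}

\subsection{Jets and their standard model.}

Let $\cD=k[[x_1,\ldots,x_n,y_1,\ldots,y_n,h]]$, with the Moyal product whose nonzero brackets of generators
are given by $[y_i,x_i]=h$. Let $z$ stand for the $2p$ variables $x_i,y_i$ with $i>q$, and put
$\cD_p=k[[z,h]]\subset\cD$. The standard module is
$$
\cM=\big(\cD/\textstyle\sum_{s\le q}\cD*y_s\big)^{\oplus e}
=k[[x_1,\ldots,x_q]]\,\widehat\otimes\,\cD_p^{\oplus e}.
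$$
For $s\le q$ the element $y_s$ acts on it as $h\,\partial/\partial x_s$. An endomorphism of $\cM$ is given by
the images of the $e$ generators. These are arbitrary elements killed by $y_1,\ldots,y_q$, that is, elements of
$\cD_p^{\oplus e}$. Thus
$$
\cE:=\End_\cD(\cM)=\Mat_e(\cD_p^{op}),
$$
where $\cD_p$ acts by right multiplication.

Let $\bD$ and $\bM$ be the bundles of infinite jets of $\cO_h$ and $E_h$ at the points of $Y$, as in
\cite[Section 1.3]{BK}. They are obtained by extending scalars to $\cO_Y$, which gives sheaves on $Y\times M$,
and completing at the ideal $\m$ of sections that vanish modulo $h$ on the graph of $j$.
Differentiation along the first factor gives compatible flat connections $\nabla$ on the algebra $\bD$ and its
module $\bM$. Jets of sections are horizontal.

Modulo each power of $h$, completion is exact on coherent modules. This is the Artin--Rees lemma for an ideal
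generated by a centralizing sequence in a noetherian ring \cite[Section 4.2]{MR}. So $\bD$ and $\bM$ are
complete, have no $h$-torsion, and reduce modulo $h$ to the ordinary jets of $\cO_M$ and $j_*E$.
The \emph{linear part} of a section of $\m$ is its class in $\m/(\m^2+h\bD)=T^*_M|_Y$.
Also $\bM/\m\bM=E$.

An \emph{adapted frame} consists of a frame of $E$ and a symplectic frame $x_i,y_i$ of $T^*_M|_Y$, with
$P(y_i,x_i)=1$, such that $y_1,\ldots,y_q$ span $L$. Adapted frames exist locally because $L$ is isotropic.

\begin{lemma}\label{normal}
Locally on $Y$, every adapted frame lifts to an isomorphism of the pair $(\bD,\bM)$ with
$(\cO_Y\widehat\otimes\cD,\cO_Y\widehat\otimes\cM)$.
\end{lemma}
\textit{Proof.} We use the classical Taylor projector. Let $w\in\m$, and let $\partial$ be a continuous
operator on $\bD$ or $\bM$ with $\partial(wf)=f+w\,\partial f$. Then
$$
\Pi_{\partial,w}=\sum_{l\ge0}\frac{(-w)^l}{l!}\,\partial^l
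$$
converges and projects onto $\ker\partial$, since the sum for $\partial\,\Pi_{\partial,w}$ telescopes.

Put $\{f,g\}=\frac1h[f,g]$, and let $\cJ\subset\bD$ be the annihilator of $\bM/h\bM$. Since
$\cJ^2\bM\subset h^2\bM$, we have $\{\cJ,\cJ\}\subset\cJ$. Lift the frame to elements $x_i,y_i\in\m$ with
$y_1,\ldots,y_q\in\cJ$. We correct these one pair at a time, without changing linear parts.

Suppose that the $x_s,y_s$ with $s<i$ satisfy the relations of $\cD$. Let $\Pi$ be the composite of the
projectors for the pairs $(\{y_s,\cdot\},x_s)$ and $(\{\cdot,x_s\},y_s)$, $s<i$. Each of these derivations
commutes with the projectors of the other pairs. So $\Pi$ takes values in the centralizer of the
$x_s,y_s$, $s<i$. It preserves the linear parts of $x_i$ and $y_i$, and it preserves $\cJ$ if $i\le q$.

Replace $y_i$ by $\Pi y_i$. Modulo $h$, the derivation $\{y_i,\cdot\}$ is $\partial/\partial x_i$ plus a vector field
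vanishing at the origin. By successive approximation, in the degree and then in $h$, we can therefore add an
element of $\m^2+h\bD$ to $x_i$ so that $\{y_i,x_i\}=1$. Finally, replace $x_i$ by $\Pi x_i$. The last relation
persists because $\{y_i,\cdot\}$ commutes with $\Pi$.

After $n$ steps we have a homomorphism $\cO_Y\widehat\otimes\cD\to\bD$. The elements $y_1,\ldots,y_q$ lie in
$\cJ$, and their linear parts span $L$, so they generate $\cJ$ modulo $h$. The commuting operators
$\frac1hy_s$, $s\le q$, act on $\bM$. Apply the projectors for the pairs $(\frac1hy_s,x_s)$ to any lift of the
frame of $E$. This gives a lift killed by $y_1,\ldots,y_q$, and hence a module map
$\cO_Y\widehat\otimes\cM\to\bM$. Both maps are isomorphisms modulo $h$, so they are isomorphisms. $\square$

\bigskip\noindent
Give $x_i,y_i$ weight $1$, give $h$ weight $2$, and give the generators of $\cM$ weight $0$. A change of adapted
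frame acts on the standard pair by a weight preserving automorphism. So the standard pairs glue to a graded pair
on $Y$, and the lemma identifies $(\bD,\bM)$ locally with this graded pair.

Two such identifications differ by an automorphism of the form $1+(\text{terms raising the weight})$, that is, by the
exponential of a derivation of the pair of positive weight. The derivations of a given weight form a vector bundle
of finite rank, and its $H^1$ on $Z$ is zero. Correcting the local identifications one weight at a time, we obtain
a global one over $Z$. We fix it from now on.

\subsection{The connection associated to $(\cO_h,E_h)$.}

In an adapted frame write $\nabla=d+\gamma$, where $\gamma$ is a $1$-form on $Z$ with values in derivations of the pair
$(\cD,\cM)$. By the formal Poincar\'e lemma, $\gamma$ acts on $\cD$ as $[a,\cdot]$ for a unique
$\frac1h\cD$-valued form $a$ vanishing at $x=y=0$. Denote weight components by subscripts.
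Changes of frame preserve weights, so $\nabla_0=d+\gamma_0$ is a globally defined connection, and
$\gamma_l$, $a_l$ are tensors for $l\ne0$. Since $\nabla$ is flat,
$$
c=da+a*a
$$
is central, so it is a global closed scalar form. The Deligne--Fedosov class is by definition the class of the
curvature of such a lift of the jet connection to $\frac1h\cD$; see \cite{NT2}, \cite{BK}.
This construction commutes with pullback, so $[c]=c(\cO_h)|_Y$.

\begin{lemma}\label{connection}
For the bundles $E$ and $V=\Omega_\cF$ there is a connection $b=\theta+\Gamma+\beta$ as in Section 3.2 such that:

(i) $R_b=-\kappa$, where $\kappa$ is a closed scalar form of class $c(\cO_h)|_Y+\frac12c_1(N)$;

(ii) $\beta=\beta_{-1}+\beta_1+\beta_2+\ldots$, and the coefficients of $\beta_{-1}$ lie in $F^1$.
\end{lemma}
\textit{Proof.} Right multiplication by an element of $L^\perp$ on $\cM$ depends only on its class in $V=L^\perp/L$.
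Thus the algebras $\cE[h^{-1}]$ glue to $\End(E)\otimes W(V)$, where $V$ carries the form $-P$.
Below, $u$ denotes any of the standard generators of $\cM$.

\medskip\noindent
\textit{Step 1. Weight zero.} The connection $\nabla_0$ induces a connection $d+\theta$ on $E$, the weight zero part of
the module. It also induces the connection $d+[a_0,\cdot]$ on $T^*_M|_Y$, the weight one part of the algebra. The latter
preserves $L$, because $L$ is the annihilator of $E$ in weight one. Hence, in terms of the ordinary product,
$$
a_0=\frac1h\sum_{s\le q}w_sy_s-\Gamma,
$$
with $w_s$ linear in $x,y$ and $h\Gamma$ quadratic in $z$. Regarded as an element of the opposite algebra, $\Gamma$ is the
form of the induced connection on $V$.

Put $\nu=\sum_{s\le q}\{y_s,w_s\}$. The trace of $[a_0,\cdot]$ on $L=N^\vee$ is $-\nu$, so $d+\nu$ is a connection on
$\det N$ and $c_1(N)=[-d\nu]$. Since $w_sy_s=w_s*y_s+\frac12[y_s,w_s]$, we have
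\begin{equation}\label{half}
a_0u=(\tfrac12\nu-\Gamma)u.
\end{equation}

\medskip\noindent
\textit{Step 2. The connection.} Define a form $b$ with values in operators on $\cM[h^{-1}]$ by
$$
\gamma=(a-\tfrac12\nu)+b,
$$
where $a$ acts by left multiplication. By the Leibniz rule $b$ commutes with $\cD$, so it takes values in
$\frac1h\cE$. Formula \eqref{half} gives $b_0=\theta+\Gamma$. The difference
$\beta=b-b_0=\sum_{l\ne0}(\gamma_l-a_l)$ is a tensor, with weights at least $-1$.
Since $[a,b]=0$, flatness of $\nabla$ on the module reads
$$
0=c-\tfrac12d\nu+R_b.
$$
This proves (i), with $\kappa=c-\frac12d\nu$.

\medskip\noindent
\textit{Step 3. Weight $-1$.} For $w\in T^*_M|_Y$, let $\bar w\in\Omega^1_Y$ be its restriction. The jet of a section of
$\cO_h$ lifting a function $f$ has components $f|_Y$ and $df$ in weights $0$ and $1$. This jet is horizontal, which
in weight zero says that $[a_{-1},w]=-\bar w$ for $w=df$, and hence for all $w$. Therefore
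$$
a_{-1}=\frac1h\sum_{i=1}^n(\bar y_i\,x_i-\bar x_i\,y_i).
$$
(In particular, the leading term of $c$ is $\frac1h\sum\bar y_i\wedge\bar x_i=\frac1h\omega|_Y$, as in the introduction.)
Since $\cM$ has no negative weights, $\beta_{-1}u=-a_{-1}u$. For $i\le q$ we have $\bar y_i=0$ and $y_iu=0$.
For $i>q$ the covectors $x_i,y_i$ lie in $L^\perp$, so $\bar x_i,\bar y_i\in\Omega_\cF$. This proves (ii). $\square$

\subsection{End of proof.}

By \eqref{tauY} and Lemma \ref{connection}(i), we have $\tau_Y=\widehat A(V)\ch(E)\exp(-[\kappa])$.
Proposition \ref{vanishing} gives part (1) of Theorem \ref{main}.

Let $\kappa_0$ be the coefficient of $h^0$ in $\kappa$. The weight zero component of \eqref{curv} is
$$
(R_\theta+\kappa_0)+R_\Gamma=-[\beta_{-1},\beta_1].
$$
The right hand side has coefficients in $F^1$ by Lemma \ref{connection}(ii). On the left, the first summand is constant in
$z$ and the second is quadratic, so each has coefficients in $F^1$. Hence the component of degree $2r$ of the closed form
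$$
\tau^0=\widehat A(R_\Gamma)\,\tr\exp(-R_\theta-\kappa_0)
$$
lies in $F^r\Omega$. Here $R_\Gamma$ is viewed in $\mathfrak{sp}(V)$, so $\tau^0$ does not involve $h$. Now
\begin{equation}\label{factor}
\tau_Y=[\tau^0]\cdot\exp\big(-\tfrac1h[\omega|_Y]\big)\cdot\exp\Big(-\sum_{i\ge1}h^i\,\omega_i|_Y\Big).
\end{equation}
The form $\omega|_Y$ is a section of $\Lambda^2\Omega_\cF$, so its class is in $F^2H^2$. Trivially
$\omega_i|_Y\in F^{1-i}H^2$ for $i\ge1$. Thus in each of the three factors the coefficient of $h^m$ in degree $2r$ lies in
$F^{r-m}H^{2r}$. This property is preserved by products, which proves (2).

If $\omega_i|_Y\in F^1H^2$ for all $i\ge1$, then each factor in \eqref{factor} has its component of degree $2r$ in
$F^rH^{2r}((h))$. The same then holds for $\tau_Y$, and by (1) this class belongs to the image of \eqref{lift}.
Conversely, \eqref{tauY} gives $\tau_{1,i}=-e\,\omega_i|_Y$ for $i\ge1$, so the condition is necessary. This proves (3).

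\subsection{Counterexamples to the unconditional lifting.}

It remains to prove the last sentence of the theorem. Take $Y=M$ of dimension two and $E_h=\cO_h$, so that $p=1$, $q=0$ and
$\cF=0$. If $M$ is a complex torus, then $F^\bullet$ is the Hodge filtration and $\tau(E_h)=\exp(-c(\cO_h))$.

\bigskip\noindent
\textbf{An algebraic example.} We use the classification of Bezrukavnikov and Kaledin \cite[Theorem 1.8]{BK}. For a
projective symplectic variety and any linear projection $pr:H^2_{DR}\to F^1H^2$, it states that
$\cO_h\mapsto pr(h\,c(\cO_h))$ is a bijection from isomorphism classes of quantizations to $[\omega]+hF^1H^2[[h]]$.

Let $M$ be a complex abelian surface with an ample class $\ell$, and let $\cO_h$ correspond to $[\omega]+h\ell$. Suppose that
$\tau(E_h)$ belongs to the image of \eqref{lift}. In degree two this says that $c(\cO_h)$ has coefficients in $F^1H^2$, so
$c(\cO_h)=\frac1h[\omega]+\ell$. In degree four it says that $c(\cO_h)^2=0$. But $[\omega]^2=[\omega]\ell=0$ by Hodge type, so
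$c(\cO_h)^2=\ell^2\ne0$. Hence the lifting fails, and so does the condition in (3).
This completes the proof of Theorem \ref{main}. $\square$

\bigskip\noindent
\textbf{An explicit holomorphic example.} The failure can also be seen directly. Let $M$ be the quotient of
$\mathbb C^2$, with coordinates $v=(v_1,v_2)$, by a lattice. Give $\cO_{\mathbb C^2}[[h]]$ the Moyal product with
$[v_2,v_1]=h$. Let a lattice vector $\lambda$ act by the automorphism $f(v)\mapsto f(v+\lambda+h\bar\lambda)$, where the bar now
denotes complex conjugation. The invariant sections form a quantization $\cO_h$ of $M$.

The Taylor expansion $f\mapsto f(v+h\bar v+(x,y))$ is compatible with the lattice action. It identifies the jet bundle, as a
$C^\infty$ bundle, with the trivial bundle with fibre $\cD$. Putting $\eta_i=dv_i+h\,d\bar v_i$, we find
$$
a=\frac1h(\eta_2\,x-\eta_1\,y),\qquad c=\frac1h\,\eta_2\wedge\eta_1.
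$$
Thus $\omega_1=[d\bar v_2\wedge d\bar v_1]$ is a nonzero class of type $(0,2)$, and $\tau_{1,1}=-\omega_1$ does not lie in $F^1H^2$.
On the other hand $c\wedge c=0$, in agreement with part (1).

\end{document}
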